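\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
}

\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ein}{Ein}

\begin{document}

\title[Divisor sums over dense and practical numbers]
{Divisor sums over dense and practical numbers: asymptotic expansions and Margenstern's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain complete asymptotic expansions for the sum of the divisor function, and of each of its real powers, over practical numbers and over integers with dense divisors. For the wider family of sequences in which Weingartner estimated the mean number of divisors, we remove the growth hypothesis, sharpen the error term and express the constant factor as a series. For practical numbers this constant lies between $0.6$ and $0.85$, which settles the remaining part of a conjecture of Margenstern.
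\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ denote the divisor function. Given a real-valued arithmetic function $\theta$ with
\begin{equation}\label{theta}
\theta(n)\ge \max(2,n)\qquad (n\ge 1),
\end{equation}
let $\mathcal B$ consist of $1$ and of the integers $p_1^{\alpha_1}\cdots p_k^{\alpha_k}$, with primes $p_1<\dots<p_k$, for which
\begin{equation}\label{chain}
p_i\le \theta\bigl(p_1^{\alpha_1}\cdots p_{i-1}^{\alpha_{i-1}}\bigr)\qquad (1\le i\le k).
\end{equation}
For $t\ge2$, the choice $\theta(n)=nt$ gives the $t$-dense integers, in which each divisor is at most $t$ times the preceding one \cite{Ten86}. The choice $\theta(n)=\sigma(n)+1$ gives the set $\mathcal P$ of practical numbers, those $n$ whose divisors have every integer up to $n$ among their subset sums \cite{Sier,Stew}. We study
$$
T(x):=\sum_{n\le x,\ n\in\mathcal B}\tau(n).
$$

Margenstern \cite[Conjecture 4]{Mar} predicted that for practical numbers $T(x)\sim\nu x(\log x)^\delta$, with both $\nu$ and $\delta$ in $(1/2,1)$. Weingartner \cite[Thm.~3]{W} proved that
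\begin{equation}\label{old}
T(x)=\nu_\theta\, x(\log x)^\delta+O(x),\qquad \delta=0.7136125\ldots,
\end{equation}
whenever $\theta(n)\ll n\exp((\log n)^a)$ with $a<0.2226\ldots$ The constant $\nu_\theta$ was shown to be positive but was not determined. To our knowledge \eqref{old} has not been improved since. We will sharpen its error term, extend its range and evaluate its constant.

We begin with the error term for dense and practical numbers, where the method applies to a class of multiplicative functions. Fix $z>0$, and let $f$ be multiplicative, with $f(p)=z$ for all primes $p$ and $0<f(n)\le\tau(n)^k$ for some constant $k$. Put $\Ein(w)=\int_0^w(1-e^{-r})\,dr/r$ and
\begin{equation}\label{qdef}
q_b(u):=\frac1{\Gamma(-b)}\int_0^\infty w^{-b-1}e^{-uw+z\Ein(w)}\,dw\qquad(u>0,\ \re b<0).
\end{equation}
This extends to an entire function of $b$. By an \emph{exponent} we mean a zero $\rho$ of $s\mapsto q_{z-1-s}(1)$. We will see that each right half-plane contains only finitely many exponents, and that one of them, $\delta_z$, is real, simple and strictly to the right of all the others. Let $\mathcal E_A$ be the finite-dimensional space spanned by the functions
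$$
v^{\rho-j}(\log v)^i\qquad (j=0,1,2,\ldots,\quad \re\rho-j\ge -A),
$$
where $\rho$ is an exponent and $i\ge0$ is less than its multiplicity.

\begin{theorem}\label{thmexp}
Let $A>\max(0,-\delta_z)$. There is a $Q\in\mathcal E_A$ such that
$$
\sum_{n\le x,\ n\in\mathcal P}f(n)=x\,Q(\log x)+O\bigl(x(\log x)^{-A}\bigr)\qquad(x\ge2).
$$
There are $Q_t\in\mathcal E_A$, with coefficients $O(1)$, such that uniformly for $x\ge t\ge2$,
$$
\sum_{n\le x,\ n\ t\text{-dense}}f(n)=x(\log t)^{z-1}\bigl\{Q_t(v)+O(v^{-A})\bigr\},\qquad v=\frac{\log xt}{\log t}.
$$
The coefficient of $v^{\delta_z}$ is positive in $Q(v)$ and in each $Q_t(v)$.
\end{theorem}

When $z=2$, \cite[Lemma 6]{W} shows that the exponents with $\re\rho\ge-3$ are $\delta$, $-1$, $\rho_1=-1.962\ldots+11.57\ldots i$ and $\overline{\rho}_1$, and that all four are simple. The first few terms for the divisor function are therefore as follows.

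\begin{corollary}\label{cortau}
For practical numbers, with $L=\log x$ and suitable constants $\nu,\nu_1,\dots,\nu_4$,
$$
T(x)=x\Bigl\{\nu L^{\delta}+\nu_1L^{\delta-1}+\nu_2L^{-1}+\nu_3L^{\delta-2}+\re\bigl(\nu_4L^{\rho_1}\bigr)+O(L^{-2})\Bigr\}.
$$
For $t$-dense integers, uniformly for $x\ge t\ge2$ and with some $a_t>0$,
$$
T(x)=a_t\,x\,(\log xt-1)^\delta+O\Bigl(\frac{x\log^2t}{\log x}\Bigr).
$$
\end{corollary}

With $f=\tau^k$ and $z=2^k$, Theorem \ref{thmexp} gives every real moment of $\tau$ on these sets. With $f=1$, where $-1$ is the only exponent with $\re\rho\ge-3.02$ and is simple (see the proof of \cite[Lemma 4.5]{TW}), it gives
$$
|\mathcal P\cap[1,x]|=\frac{cx}{\log x}+\frac{c_2x}{\log^2x}+\frac{c_3x}{\log^3x}+O\Bigl(\frac{x}{(\log x)^{3.02}}\Bigr).
$$
The first term was obtained in \cite{PDD} with relative error $O(\log\log x/\log x)$, and $c=1.33607\ldots$ by \cite{CFP}. Tenenbaum and Weingartner \cite{TW} found the main term for $f(n)=z^{\omega(n)}$ and $f(n)=z^{\Omega(n)}$ when $z$ is on the unit circle and close to $1$.

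We turn to general $\theta$, on which we impose neither an upper bound nor any regularity. Write $P^+(n)$ and $P^-(n)$ for the largest and the smallest prime factor of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$. Let $\mu_2=\mu*\mu$, and let $\lambda_0=1.118192\ldots$ be the constant in \cite[Thm.~2]{W}.

\begin{theorem}\label{thmall}
For every $\theta$ satisfying \eqref{theta}, the limit
$$
\nu_\theta:=\lim_{x\to\infty}\frac{T(x)}{x(\log x)^\delta}
$$
exists in $(0,\infty]$. It is finite if and only if
$$
K:=\sum_{n\in\mathcal B}\frac{\tau(n)}{n}\sum_{n<p\le\theta(n)}\frac1{p(\log p)^{1+\delta}}<\infty,
$$
and in that case
\begin{equation}\label{series}
\nu_\theta=-\lambda_0\sum_{n\in\mathcal B}\frac{\tau(n)}{n}\sum_{P^+(d)\le\theta(n)}\frac{\mu_2(d)}{d}(\log nd)^{1-\delta}.
\end{equation}
\end{theorem}

The inner sum in \eqref{series} has only finitely many non-zero terms, and the outer sum is taken in increasing order. The next result identifies the exact limit on the growth of $\theta$.

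\begin{theorem}\label{thmerr}
Let $F\ge2$ be non-decreasing and put
$$
E(x):=\int_x^\infty\frac{\log F(y)}{y\log^2y}\,dy .
$$
If $E(2)<\infty$ and $\max(2,n)\le\theta(n)\le nF(n)$, then $\nu_\theta<\infty$ and
$$
T(x)=\nu_\theta\,x(\log x)^\delta\bigl\{1+O(E(x))\bigr\}.
$$
If $E(2)=\infty$ and $\theta(n)\ge nF(n)$, then $\nu_\theta=\infty$.
\end{theorem}

In particular, \eqref{old} holds with the error term $O(x(\log x)^{\delta+a-1})$ for every $a\in[0,1)$. This error is $o(x)$ throughout the original range of $a$. For $a=0$ it is best possible, as Corollary \ref{cortau} with $t=2$ shows. The same quantity $E(x)$ occurs in the estimate for the counting function of $\mathcal B$ in \cite[Thm.~4]{W}.

Finally, we use a variant of \eqref{series} to locate the constant for practical numbers.

\begin{theorem}\label{thmnu}
For practical numbers, $0.6<\nu<0.85$.
\end{theorem}

Margenstern's Conjecture 4 is thus true in full. Theorem \ref{thmnu} also excludes the value $\nu=0.54\ldots$, which was suggested in \cite{W} on empirical grounds. The first two terms of \eqref{series} give $0.71\ldots$, but we do not determine the decimal digits of $\nu$. Nor do we decide whether $\nu_1,\dots,\nu_4$ are non-zero.

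The functional equation behind Lemma \ref{lemU}, and its solution by an integral transform, come from \cite{PDD,W,TW}. The proof of \eqref{series} adapts the idea used in \cite{CFAE} for the constant $c$. To reach all orders, we fix the part of an integer made up of primes $p\le Y$, where $\log Y$ is roughly $\sqrt{\log x}$. The remaining factor is then described very accurately by a continuous model, even when $\theta$ involves $\sigma$. This yields expansions whose coefficients depend on $Y$, and Lemma \ref{lempatch} joins them into one.

In what follows, $C$ denotes a large constant, not always the same. Implied constants and $C$ may depend on $f$ and on the order of the expansion.

\section{The function $q_b(u)$}

Functions of this kind are familiar from sieve theory, where they solve the adjoint delay equations \cite{Iw}. Apart from a factor $e^{-\gamma z}\Gamma(s+1-z)$, the function $q_{z-1-s}(1)$ is the $f_z(s)$ of \cite{TW}. Write $e^{z\Ein(w)}=\sum_{j\ge0}e_jw^j$, so that $e_0=1$, $e_1=z$ and $e_2=z^2/2-z/4$.

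\begin{lemma}\label{lemq}
The function $q_b(u)$ is entire in $b$. We have $q_0=1$, $q_b'=bq_{b-1}$ and
\begin{equation}\label{qde}
uq_b'(u)=(b-z)q_b(u)+zq_b(u+1).
\end{equation}
As $u\to\infty$, locally uniformly in $b$,
\begin{equation}\label{qas}
q_b(u)=u^b\exp\Bigl(-\frac{zb}{u}-\frac{zb^2+4e_2b}{4u^2}+O(u^{-3})\Bigr).
\end{equation}
For $0<b<1$,
\begin{equation}\label{qint}
\Gamma(-b)q_b(u)=\int_0^\infty\bigl(e^{-uw+z\Ein(w)}-1\bigr)w^{-b-1}\,dw.
\end{equation}
\end{lemma}

\begin{proof}
Let $r_N(w)=e^{z\Ein(w)}-\sum_{j<N}e_jw^j$, which is $O(w^N(1+w)^z)$ for $w>0$. Then
$$
q_b(u)=\sum_{j<N}e_j\frac{\Gamma(j-b)}{\Gamma(-b)}u^{b-j}+\frac1{\Gamma(-b)}\int_0^\infty w^{-b-1}e^{-uw}r_N(w)\,dw.
$$
This continues $q_b(u)$ to $\re b<N$, and the last term is $O(u^{\re b-N})$ for $u\ge1$. We obtain $q_0=1$ and \eqref{qas}. The case $N=1$ gives \eqref{qint}, because
\begin{equation}\label{power}
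\int_0^\infty(e^{-uw}-1)w^{-b-1}\,dw=\Gamma(-b)u^b\qquad(0<b<1).
\end{equation}
For $\re b<0$, the formula for $q_b'$ is clear, and \eqref{qde} says that the derivative of $w^{-b}e^{-uw+z\Ein(w)}$ has integral zero over $(0,\infty)$. Both identities persist by analytic continuation.
\end{proof}

\begin{lemma}\label{lembeta}
There is a $\beta>0$ such that $q_\beta(1)=0$, $q_\beta(u)>0$ for $u>1$, and $\dot q(1)<0$, where $\dot q=\partial q_b/\partial b$ at $b=\beta$. If $\re b\le\beta$ and $b\ne\beta$, then $q_b(1)\ne0$.
\end{lemma}

\begin{proof}
Integrating \eqref{qde} gives
\begin{equation}\label{qie}
q_b(u)=u^{b-z}q_b(1)+z\int_1^u\Bigl(\frac uv\Bigr)^{b-z}q_b(v+1)\frac{dv}{v}.
\end{equation}
If $b>z$ and $q_b>0$ on $[1,\infty)$, then $q_b$ is increasing there by \eqref{qde}, and \eqref{qie} at $u=2$ yields $1\ge z\int_1^2(2/v)^{b-z}dv/v$. This fails for large $b$. By \eqref{qas}, the set of real $b$ with $q_b>0$ on $[1,\infty)$ is open, and it contains $0$. Let $\beta$ be the least positive number outside this set. Then $q_\beta\ge0$ on $[1,\infty)$, and $q_\beta$ has a largest zero $u_0\ge1$. If $u_0>1$, then $q_\beta'(u_0)=0$, and \eqref{qde} makes $u_0+1$ a zero as well. Hence $u_0=1$.

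Suppose that $q_b(1)=0$, with $\re b\le\beta$ and $b\ne\beta$. By \eqref{qas}, the ratio $|q_b(u)|/q_\beta(u)$ tends to $0$ if $\re b<\beta$, and equals $\exp(z(\im b)^2/(4u^2)+O(u^{-3}))$ if $\re b=\beta$. In both cases it attains a maximum $m>0$ on $[2,\infty)$, and there is a last point $u_1$ at which it does so. Since $|q_b(v+1)|<mq_\beta(v+1)$ for $v>u_1-1$, equation \eqref{qie} gives $|q_b(u_1)|<mq_\beta(u_1)$, a contradiction.

We have $\dot q(1)\le0$, because $q_b(1)>0$ for $0\le b<\beta$. If $\dot q(1)=0$, differentiating \eqref{qie} with respect to $b$ shows that
$$
\dot q(u)>z\int_1^u\Bigl(\frac uv\Bigr)^{\beta-z}\dot q(v+1)\frac{dv}{v}\qquad(u>1).
$$
By \eqref{qas} and Cauchy's estimate, $\dot q(u)/q_\beta(u)=\log u+o(1)$. This ratio therefore attains a minimum $m$ at some $u_1\ge2$, and the last display gives $\dot q(u_1)>mq_\beta(u_1)$, again a contradiction.
\end{proof}

The rightmost exponent is thus $\delta_z=z-1-\beta$, and it is simple.

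\section{Rough integers with dense divisors}

Define $\omega_z(u)=0$ for $u<1$ and $u\omega_z(u)=z+z\int_0^{u-1}\omega_z(r)\,dr$ for $u\ge1$. Then $\omega_1$ is Buchstab's function and $\omega_2$ is the function $\xi$ of \cite{W}. We use two standard facts (see \cite[Thms.~1 and 2]{DDE} and \cite[Secs.~2 and 4]{TW}). The first is
\begin{equation}\label{lap}
1+\int_0^\infty\omega_z(u)e^{-uw}du=\exp\Bigl(z\int_1^\infty e^{-uw}\frac{du}{u}\Bigr)=e^{-\gamma z}w^{-z}e^{z\Ein(w)}.
\end{equation}
The second, which comes from inverting \eqref{lap} along a Hankel contour, is that for every $N$,
\begin{equation}\label{omexp}
\omega_z(u)=\sum_{j<N}b_ju^{z-1-j}+O(u^{z-1-N})\qquad(u\ge1),
\end{equation}
with constants $b_j$. Since $u\omega_z'(u)=z\omega_z(u-1)-\omega_z(u)$, this expansion may be differentiated once. Put $\Omega_z(u)=1+\int_0^u\omega_z(r)\,dr$ and $\varepsilon_y=e^{-\sqrt{\log y}}$.

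\begin{lemma}\label{lemrough}
Uniformly for $x\ge1$, $y\ge2$ and $u=\log x/\log y$,
$$
\sum_{n\le x,\ P^-(n)>y}\frac{f(n)}{n}=\Omega_z(u)+O\bigl((1+u)^z\varepsilon_y\bigr).
$$
\end{lemma}

\begin{proof}
Let $\alpha$ be the measure with mass $z/p$ at $\log p/\log y$ for $y<p\le x$, and let $\alpha_0$ be $z\,dr/r$ on $1\le r\le u$. Each has total mass at most $M=z\log(1+u)+O(1)$. By the prime number theorem, their distribution functions differ by $O(\varepsilon_y)$. Those of their $j$th convolution powers then differ by $O(jM^{j-1}\varepsilon_y)$, and those of their convolution exponentials by $O(e^M\varepsilon_y)$.

The exponential of $\alpha_0$ gives $[0,u]$ the mass $\Omega_z(u)$, by \eqref{lap}. The exponential of $\alpha$ gives the sum in the lemma, with $f(p^j)$ replaced by $z^j/j!$. This change affects only those $n$ that are not squarefree, and they contribute $O(e^M/y)$.
\end{proof}

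We will twice use the following remark. If $C$ is large enough that $\int_2^\infty\omega_z(u-1)u^{-C}du\le1/2$, and $G$ is locally bounded on $[1,\infty)$, then
\begin{equation}\label{volt}
|G(v)|\le Mv^C+\int_1^{v}|G(r)|\,\omega_z\Bigl(\frac vr-1\Bigr)\frac{v\,dr}{r^2}\ \ (v\ge1)
\quad\Longrightarrow\quad|G(v)|\le2Mv^C.
\end{equation}
As the integrand vanishes for $r>v/2$, this follows by induction over dyadic intervals.

For $\ell\ge1$ and $v\ge1$, put $k_\ell(v)=\omega_z(v-\ell)-\ell^{-1}\omega_z(v/\ell-1)$ and define $d_\ell$ recursively by
\begin{equation}\label{ddef}
d_\ell(v)=k_\ell(v)-\int_1^vd_\ell(r)\,\omega_z\Bigl(\frac vr-1\Bigr)\frac{dr}{r}.
\end{equation}
Then $d_\ell(v)=0$ for $v<\ell+1$, and $d_\ell(v)\ll v^C$ by \eqref{volt}.

\begin{lemma}\label{lemd}
Let $A>0$. Only finitely many exponents have $\re\rho\ge-A$. Uniformly for $\ell\ge1$ and $v\ge1$, we have $d_\ell(v)=D_\ell(v)+O(\ell^Cv^{-A})$, where
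$$
D_\ell(v):=\sum_{\re\rho\ge-A}\res_{s=\rho}\frac{q_{z-1-s}(\ell)}{q_{z-1-s}(1)}\,v^s .
$$
\end{lemma}

\begin{proof}
Write $\widetilde G(s)=\int_1^\infty G(v)v^{-s-1}dv$ and
$$
g_\ell(s)=\ell^{-s-1}+\int_1^\infty\omega_z(u)(u+\ell)^{-s-1}du.
$$
For large $\re s$ we have $\widetilde k_\ell=g_\ell-\ell^{-s-1}g_1$, and $\widetilde d_\ell\,g_1=\widetilde k_\ell$ by \eqref{ddef}. Euler's integral for $\Gamma(s+1)$ and \eqref{lap} give
\begin{equation}\label{gq}
\Gamma(s+1)g_\ell(s)=e^{-\gamma z}\Gamma(s+1-z)\,q_{z-1-s}(\ell).
\end{equation}
Hence $\widetilde d_\ell(s)=q_{z-1-s}(\ell)/q_{z-1-s}(1)-\ell^{-s-1}$.

Using \eqref{omexp} for $v\ge2\ell$ and trivial bounds for $v<2\ell$, we can write $k_\ell(v)=\sum_{j<N}\kappa_jv^{z-1-j}+r(v)$ with
$$
\kappa_j\ll\ell^C,\qquad r(v)\ll\ell^Cv^{-A-1},\qquad\int_1^\infty v^A|dr(v)|\ll\ell^C.
$$
Thus $\widetilde k_\ell(s)=\sum_{j<N}\kappa_j/(s-z+1+j)+\widetilde r(s)$ for $\re s\ge-A$. Integration by parts shows that this is $O(\ell^C/|s|)$ when $|\im s|\ge1$. The same argument, applied to $\omega_z(v-1)$, gives $g_1(s)=1+O(1/|s|)$ there. With \eqref{gq} and Lemma \ref{lembeta}, this proves the first claim.

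Increasing $A$ slightly, we may assume that no exponent and no $z-1-j$ lies on the line $\re s=-A$. The function $d_\ell-k_\ell$ is continuous, and its transform $\widetilde k_\ell(1-g_1)/g_1$ is $O(\ell^C/|s|^2)$ for large $|\im s|$. We apply Mellin inversion and move the contour to $\re s=-A$, where the integral is $O(\ell^Cv^{-A})$. The residues of $\widetilde d_\ell(s)v^s$ add up to $D_\ell(v)$, and those of $\widetilde k_\ell(s)v^s$ add up to $k_\ell(v)+O(\ell^Cv^{-A})$.
\end{proof}

By Lemma \ref{lemq}, the coefficients of $D_\ell$ and their derivatives in $\ell$ are $O(\ell^C)$. For $z=2$, the function $g_1$ is the function $g$ in the proof of \cite[Lemma 6]{W}, and \eqref{gq} reads $q_{1-s}(1)=e^{2\gamma}s(s-1)g(s)$. So the exponents are the zeros of $g$. Since $\lambda_0=1/(\delta(\delta-1)g'(\delta))$, we have
\begin{equation}\label{lam0}
\beta=1-\delta,\qquad -\dot q(1)=e^{2\gamma}/\lambda_0\qquad(z=2).
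\end{equation}

For $1\le y\le t$, let $\mathcal D_{y,t}$ be the set of $t$-dense integers $n$ with $P^-(n)>y$, and put
$$
U(x,y,t):=\sum_{1<n\le x,\ n\in\mathcal D_{y,t}}f(n).
$$

\begin{lemma}\label{lemU}
Let $A>0$ and $N=\lceil A+z\rceil$. Uniformly for $2\le y\le t$ and $x>0$ with $w:=\log xt/\log y\ge1$, and with $\ell=\log t/\log y$,
$$
U(x,y,t)=\frac{x}{\log y}\Bigl\{\Delta(\ell,w)+O\bigl(\ell^Cw^{-A}+w^C\sqrt{\varepsilon_y}\,\bigr)\Bigr\},
$$
where $\Delta(\ell,w)=\sum_{j<N}(-\log y)^{-j}D_\ell^{(j)}(w)$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the measure with mass $f(n)/n$ at $\log nt/\log y$ for each $n\in\mathcal D_{y,t}$. An integer $m$ with $P^-(m)>y$ is in exactly one way a product $nn'$ with $n\in\mathcal D_{y,t}$ and $P^-(n')>nt$. We sum $f(m)/m$ over $m\le y^{v-\ell}$ and apply Lemma \ref{lemrough} to the sums over $m$ and $n'$. Since $\mathfrak m([\ell,v])\ll v^z$, this gives
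$$
\int_{[\ell,v]}\Omega_z\Bigl(\frac vr-1\Bigr)d\mathfrak m(r)=\Omega_z(v-\ell)+O(v^{2z}\varepsilon_y)\qquad(v\ge\ell).
$$
Let $\mathfrak m_0$ be the sum of a unit mass at $\ell$ and $d_\ell(r)\,dr$. It satisfies the same equation without error term: the two sides agree at $v=\ell$, and their derivatives agree by \eqref{ddef}. Put $G(v)=(\mathfrak m-\mathfrak m_0)([1,v])$. Subtracting and integrating by parts, we find from \eqref{volt} that $G(v)\ll v^C\varepsilon_y$. Partial summation now yields
$$
U(x,y,t)=\frac{x}{\log y}\int_0^{(w-1)\log y}d_\ell\Bigl(w-\frac{\xi}{\log y}\Bigr)e^{-\xi}\,d\xi+O(xw^C\varepsilon_y).
$$
This also holds for $x<1$, when both $U$ and the integral vanish.

If $w\le2$, the integral and $\Delta(\ell,w)$ are $O(\ell^C)$, and we are done. If $w>2$, the range $\xi>\frac12w\log y$ contributes $O(w^C2^{-w/2})$. In the remaining range we replace $d_\ell$ by $D_\ell$ and expand in powers of $\xi$. The Taylor remainder is $O(\ell^Cw^{-A}\xi^N)$, because $\delta_z<z-1$. Extending the integrals to infinity costs $O(\ell^Cw^{-A})$, and $\int_0^\infty\xi^je^{-\xi}d\xi=j!$ gives the result.
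\end{proof}

\section{Proof of Theorem \ref{thmexp}}

\begin{lemma}\label{lempatch}
Let $\mathcal E$ be spanned by finitely many functions $v^\alpha(\log v)^i$, $0\le i<i_\alpha$, none with $\re\alpha=-B$. For $Q\in\mathcal E$ write $Q=Q^++Q^-$, according as $\re\alpha>-B$ or $\re\alpha<-B$. Suppose that for each $m\ge0$ there is a $Q_m\in\mathcal E$ with
$$
G(v)=Q_m(v)+O(2^{-mB})\qquad(2^{m+1}\le v\le2^{m+3}).
$$
Then $Q=Q_0+\sum_{m\ge0}(Q_{m+1}-Q_m)^+$ converges in $\mathcal E$, the coefficients of $Q-Q_0$ are $O(1)$, and $G(v)=Q(v)+O(v^{-B})$ for $v\ge2$.
\end{lemma}

\begin{proof}
Put $R_m=Q_{m+1}-Q_m$. The function $R_m(2^mv)$ lies in $\mathcal E$ and is $O(2^{-mB})$ on $[4,8]$. All norms on $\mathcal E$ are equivalent, so its coefficients are $O(2^{-mB})$. Dilation preserves the splitting into $Q^\pm$. Hence, for some $\eta>0$,
$$
R_m^+(v)\ll v^{-B}(v/2^m)^\eta\ \ (v\le2^{m+3}),\qquad R_m^-(v)\ll v^{-B}(2^m/v)^\eta\ \ (v\ge2^m).
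$$
The first bound, for $2\le v\le8$, proves the first two claims. For $2^{M+1}\le v\le2^{M+2}$ we have
$$
Q_M(v)-Q(v)=\sum_{m<M}R_m^-(v)-\sum_{m\ge M}R_m^+(v)\ll v^{-B},
$$
which proves the third.
\end{proof}

\begin{lemma}\label{lemmain}
Let $B>0$. Let $\mathcal A=\mathcal D_{y,t}$ with $1\le y\le t$ and $t\ge2$, or let $\mathcal A=\mathcal P$ with $y=1$ and $t=2$. Put $V=(\log t/\log2y)^z$. There is a $Q\in\mathcal E_B$, with coefficients $O(1)$, such that uniformly for $x\ge t$ and $v=\log xt/\log t$,
$$
\sum_{m\le x,\ m\in\mathcal A}f(m)=\frac{Vx}{\log t}\bigl\{Q(v)+O(v^{-B})\bigr\}.
$$
If $z=2$, $B>1$ and $\mathcal A=\mathcal D_{y,t}$, then the coefficient of $v^{\delta-1}$ in $Q$ is $-\delta/\log t$ times that of $v^\delta$.
\end{lemma}

\begin{proof}
Increasing $B$ slightly, we may assume that no $\rho-j$ has real part $-B$. Let $A=2B+z$. Let $\theta(n)$ be $nt$ or $\sigma(n)+1$, according to the case. Then $nt\le\theta(n)\le n^2t$ for $n\in\mathcal A$, since a practical $n$ has $\sigma(n)-n\ge n-1$. Let $Y$ satisfy
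\begin{equation}\label{Yrange}
t\le Y\le x,\qquad u:=\frac{\log xt}{\log Y}\le12\log Y.
\end{equation}
Put $V_Y=(\log Y/\log2y)^z$ and $\alpha=1/(4\log Y)$. Let $f_Y(n)=f(n)n^\alpha$ if all prime factors of $n$ lie in $(y,Y]$, and $f_Y(n)=0$ otherwise. Mertens' formula and the standard upper bound for non-negative multiplicative functions \cite[Thm.~III.3.5]{Ten} give
\begin{equation}\label{rankin}
\sum_{n\ge1}\frac{f_Y(n)}{n}\ll V_Y,\qquad\sum_{n\le x}f_Y(n)\ll\frac{xV_Y}{\log x}.
\end{equation}
Write each $m\in\mathcal A$ as $nr$ with $P^+(n)\le Y<P^-(r)$, so that $n\in\mathcal A$. Splitting at $n=\sqrt x$, we see that the terms with $r=1$ contribute
$$
\ll x^{2/3}+x^{-\alpha/2}\frac{xV_Y}{\log x}\ll\frac{xV_Y}{\log Y}\,u^{-A}.
$$

Terms with $r>1$ require $\theta(n)>Y$. Fix such an $n$, which we allow to exceed $x$, and let $U_n$ be the sum of $f(r)$ over the corresponding $r$ with $1<r\le x/n$. If $\mathcal A=\mathcal D_{y,t}$, then $U_n=U(x/n,Y,\theta(n))$. If $\mathcal A=\mathcal P$, then every $r\le x$ with $P^-(r)>Y$ satisfies
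$$
(\theta(n)-1)r\le\theta(nr)\le\theta(n)\sigma(r)\le\theta(n)\,r\,e^{3(\log x)/Y}.
$$
In both cases, $U_n$ lies between $U(x/n,Y,t_-)$ and $U(x/n,Y,t_+)$, for some $t_\pm\ge\max(Y,n)$ with $\log t_\pm=\log\theta(n)+O(Y^{-1}\log^2Y)$.

Put $\ell=\log\theta(n)/\log Y$ and $h=\log(\theta(n)/nt)/\log Y$, so that $0\le h\le\ell$. We apply Lemma \ref{lemU} to both bounds. The partial derivatives of $\Delta(\ell,w)$ are $O((\ell w)^C)$, and \eqref{Yrange} makes $\sqrt{\varepsilon_Y}$ smaller than any fixed power of $1/u$, up to a constant factor. Therefore
$$
U_n=\frac{x}{n\log Y}\bigl\{\Delta(\ell,u+h)+O(\ell^Cu^{-A})\bigr\}.
$$
By Taylor's theorem in $h$, the function $\Delta(\ell,u+h)$ of $u$ differs by $O(\ell^Cu^{-A})$ from a member of $\mathcal E_A$ whose coefficients are $O(\ell^C)$ and do not depend on $x$. Since $\ell^C\ll n^\alpha$, we can sum over $n$ by \eqref{rankin}. We get
$$
\sum_{m\le x,\ m\in\mathcal A}f(m)=\frac{xV_Y}{\log Y}\bigl\{R_Y(u)+O(u^{-A})\bigr\},
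$$
where $R_Y\in\mathcal E_A$ has coefficients $O(1)$.

Now take $\log Y=2^{m/2}\log t$, for an integer $m\ge0$. If $2^{m+1}\le v\le2^{m+3}$, then \eqref{Yrange} holds and $u=2^{-m/2}v$. After division by $Vx/\log t$, the main term is $Q_m(v)=2^{m(z-1)/2}R_Y(2^{-m/2}v)$, and the error is $\ll2^{m(z-1-A)/2}\le2^{-mB}$. Lemma \ref{lempatch} gives the required expansion, once we discard the terms with $\re\rho-j<-B$.

In the situation of the last claim we have $h=0$. The terms of $\Delta(\ell,u)$ in $u^\delta$ and $u^{\delta-1}$ form a multiple of $u^\delta(1-\delta/(u\log Y))$, and $u\log Y=v\log t$. So each $Q_m$ satisfies the stated linear relation, and hence so does $Q$.
\end{proof}

It follows that $c(y,t):=\lim_{x\to\infty}U(x,y,t)/(x(\log x)^{\delta_z})$ exists.

\begin{lemma}\label{lemlow}
There is a $y_0\ge2$ such that $c(y,t)\gg(\log y)^{-1-\delta_z}$ for $y\ge y_0$ and $t\ge y^{3/2}$.
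\end{lemma}

\begin{proof}
By monotonicity we may take $t=y^{3/2}$. Choose $x$ so that $w=\log xt/\log y$ equals $\log y$, and let $y\to\infty$. By Lemmas \ref{lemmain} and \ref{lemU} respectively, $U(x,y,t)(\log y)/(xw^{\delta_z})$ equals
$$
c(y,t)(\log y)^{1+\delta_z}+o(1)\qquad\text{and}\qquad-q_\beta(3/2)/\dot q(1)+o(1).
$$
The last constant is positive by Lemma \ref{lembeta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexp} and Corollary \ref{cortau}]
The expansions follow from Lemma \ref{lemmain} with $y=1$. For practical numbers we re-expand $Q(1+\log x/\log2)$ in terms of $\log x$. For positivity, fix $j$ with $2^j\ge y_0^{3/2}$. If $\theta$ satisfies \eqref{theta}, then $2^jr\in\mathcal B$ for all $r\in\mathcal D_{y_0,2^j}$. By Lemma \ref{lemlow}, for large $x$,
\begin{equation}\label{positive}
\sum_{n\le x,\ n\in\mathcal B}f(n)\gg x(\log x)^{\delta_z}.
\end{equation}
The second formula of Corollary \ref{cortau} uses the last claim of Lemma \ref{lemmain}.
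\end{proof}

\section{Proof of Theorem \ref{thmall}}

From now on $f=\tau$, $z=2$ and $\beta=1-\delta$. Implied constants may depend on $\theta$.

\begin{lemma}\label{lemtau}
Uniformly for $X\ge1$ and $2\le y\le t$, with $\ell=\log t/\log y$ and $L=\log Xt$, we have $c(y,t)\ll\ell^2(\log y)^{-1-\delta}$ and
$$
U(X,y,t)=c(y,t)XL^\delta+O\Bigl(\ell^2X\Bigl\{\frac{L^{\delta-1}}{(\log y)^{1+\delta}}+\frac1L\Bigr\}\Bigr)\ll\frac{\ell^2XL^\delta}{(\log y)^{1+\delta}}.
$$
\end{lemma}

\begin{proof}
Lemma \ref{lemmain} gives $c(y,t)\ll\ell^2(\log t)^{-1-\delta}$, as well as the formula for $X\ge t$. For $X<t$ we have $L\asymp\log t$, so the main term is $O(\ell^2X/L)$. The same bound holds for $U(X,y,t)$, which vanishes if $X\le y$ and is otherwise $\ll X\log X/\log^2y$ by \cite[Thm.~III.3.5]{Ten}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmall}, except for \eqref{series}]
By a \emph{triple} we mean $(n,p,j)$ with $n\in\mathcal B$, $n<p\le\theta(n)$, $p$ prime and $j\ge1$. Let $m\in\mathcal B$ with $m>1$. Call a prime factor of $m$ \emph{large} if it exceeds the part of $m$ made up of smaller primes. The least prime factor is always large. Taking the greatest large prime $p$, we get $m=np^jr$, where $(n,p,j)$ is a triple and $r\in\mathcal D_{p,np^j}$. Conversely, every such product lies in $\mathcal B$, by \eqref{theta}, and has $p$ as its greatest large prime. Hence
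\begin{equation}\label{decomp}
T(x)=1+R(x)+\sum_{np^j\le x}\tau(np^j)\,U\Bigl(\frac{x}{np^j},p,np^j\Bigr),
\end{equation}
where $R(x)=\sum_{np^j\le x}\tau(np^j)$ and both sums run over triples. Put
$$
h(n)=\sum_{n<p\le\theta(n)}\frac1{p(\log p)^{1+\delta}},\qquad\nu^*=\sum_{(n,p,j)}\frac{\tau(np^j)}{np^j}\,c(p,np^j).
$$
In Lemma \ref{lemtau} we have $\ell\le j+1$ and $L=\log x$. So the term of \eqref{decomp} belonging to $(n,p,j)$ is
\begin{equation}\label{dom}
\ll x(\log x)^\delta\,\frac{\tau(n)(j+1)^3}{np^j(\log p)^{1+\delta}},
\end{equation}
and $\nu^*\ll K$. For large $n$, the primes $p\le n^2$ account for a positive proportion of $h(n)$, and Lemma \ref{lemlow} applies to $c(p,np)$ for these primes. Thus $K\ll1+\nu^*$. By Fatou's lemma, $\liminf T(x)/(x(\log x)^\delta)\ge\nu^*$. This settles the case $K=\infty$.

Let $K<\infty$. By \eqref{dom} and dominated convergence, the last sum in \eqref{decomp} is $(\nu^*+o(1))x(\log x)^\delta$. It remains to show that $R(x)=o(x(\log x)^\delta)$. Put
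$$
M(x)=\sup_{2\le X\le x}\frac{T(X)}{X(\log X)^\delta}.
$$
Triples with $j\ge2$ have $n\le x^{1/3}$ and contribute $O(x^{3/4})$ to $R(x)$. Triples with $j=1$ have $n\le\sqrt x$, and each such $n$ contributes $O(x\tau(n)/(n\log x))$. Fix $\varepsilon\in(0,1/4)$ and divide these $n$ into three classes.

Those with $n>x^{1/2-\varepsilon}$ contribute $\ll(\varepsilon+1/\log x)M(x)\,x(\log x)^\delta$, by partial summation. Those with $n\le x^{1/2-\varepsilon}$ and $\theta(n)\le n^{1+\varepsilon}$ have $np\le x^{1-\varepsilon}$ and contribute $o(x)$. The remaining $n$ have $\theta(n)>n^{1+\varepsilon}$, and so $h(n)\gg_\varepsilon(\log n)^{-1-\delta}$ when $n$ is large. Since $K<\infty$,
\begin{equation}\label{exc}
\sum_{n\in\mathcal B,\ \theta(n)>n^{1+\varepsilon}}\frac{\tau(n)}{n(\log2n)^{1+\delta}}<\infty.
\end{equation}
By Kronecker's lemma, this class contributes $o(x(\log x)^\delta)$.

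Altogether $R(x)\le(C\varepsilon M(x)+o(1))\,x(\log x)^\delta$ for large $x$, with $C$ independent of $\varepsilon$. Choosing $C\varepsilon\le1/2$ in \eqref{decomp} gives $M(x)\le O(1)+M(x)/2$, so $M$ is bounded. Letting $\varepsilon\to0$, we conclude that $\nu_\theta=\nu^*$. This is positive by \eqref{positive}.
\end{proof}

Formula \eqref{series} is the case $W(n)=n$, $\kappa=0$ of the next lemma. We will need the extra freedom for Theorem \ref{thmnu}.

\begin{lemma}\label{lemseries}
Assume $\nu_\theta<\infty$. Let $W$ be completely multiplicative with $p\le W(p)\le p+1$, and let $\kappa>-\log2$. Put $\phi(1)=0$ and $\phi(m)=(\kappa+\log W(m))^\beta$ for $m>1$. Then
$$
\nu_\theta=\lambda_0\sum_{n\in\mathcal B}S_n,\qquad S_n:=-\frac{\tau(n)}{n}\sum_{P^+(d)\le\theta(n)}\frac{\mu_2(d)}{d}\,\phi(nd).
$$
\end{lemma}

\begin{proof}
Let $Z_n(w)=\prod_{p\le\theta(n)}(1-p^{-1}W(p)^{-w})$. Each positive integer is in exactly one way a product $nr$ with $n\in\mathcal B$ and $P^-(r)>\theta(n)$. Dividing the resulting identity of Dirichlet series by the full Euler product, we get
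$$
\sum_{n\in\mathcal B}\frac{\tau(n)}{n}W(n)^{-w}Z_n(w)^2=1\qquad(w>0).
$$
According to \cite[Thm.~5]{W}, this also holds at $w=0$, because $T(x)=o(x\log x)$. Hence the functions
$$
a_n(w):=\frac{\tau(n)}{n}\sum_{\substack{P^+(d)\le\theta(n)\\ nd>1}}\frac{\mu_2(d)}{d}\bigl((e^\kappa W(nd))^{-w}-1\bigr)
$$
satisfy $\sum_{n\in\mathcal B}a_n(w)=0$. By \eqref{power},
\begin{equation}\label{Sn}
\int_0^\infty a_n(w)w^{-1-\beta}dw=-\Gamma(-\beta)S_n.
\end{equation}
For $n>1$ we have
\begin{equation}\label{an}
a_n(w)=\frac{\tau(n)}{n}\bigl\{(e^\kappa W(n))^{-w}Z_n(w)^2-Z_n(0)^2\bigr\}.
\end{equation}
Mertens' estimates give $Z_n(w)\ll w+1/\log\theta(n)$ and $Z_n'(w)/Z_n(w)\ll\min(\log\theta(n),1/w)$, so that $Z_n'(w)\ll1$. Also $\log(e^\kappa W(n))\asymp\log n$ for $n>1$. It follows that, for all $n\in\mathcal B$,
\begin{equation}\label{anbound}
a_n(w)\ll\frac{\tau(n)}{n\log^22n}\min(1,w\log2n).
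\end{equation}

Let $L=\log N$ and, with $n$ running over $\mathcal B$,
$$
\Sigma_N(v):=L^\beta\sum_{n\le N}a_n(v/L)=-L^\beta\sum_{n>N}a_n(v/L).
$$
By \eqref{anbound} and $T(x)\ll x(\log x)^\delta$, the first expression is $O(v)$ and the second is $O(1)$. We now fix $v>0$ and let $N\to\infty$ in the second expression.

The terms with $\log n>HL$ contribute $O(H^{-\beta})$. For fixed $\varepsilon>0$, those with $\theta(n)>n^{1+\varepsilon}$ contribute $o(1)$, by \eqref{exc}. So do those with $W(n)>n^{1+\varepsilon}$, because $\sum_n\tau(n)W(n)n^{-2-\varepsilon}$ converges. For the other terms, put $u=\log n/L$ and $k(s)=e^{-s+2\Ein(s)}$. Mertens' estimates give $\log(Z_n(w)/Z_n(0))=\Ein(w\log\theta(n))+O(w)$, and hence
$$
a_n(v/L)=\frac{e^{-2\gamma}\tau(n)}{n\log^2n}\bigl\{k(uv)-1+O_{H,v}(\varepsilon)+o(1)\bigr\}.
$$
We apply partial summation with $T(x)\sim\nu_\theta x(\log x)^\delta$, and then let $\varepsilon\to0$ and $H\to\infty$. The result is
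$$
\lim_{N\to\infty}\Sigma_N(v)=-\nu_\theta e^{-2\gamma}\,v^\beta\,\Xi(v),\qquad\Xi(v):=\int_v^\infty(k(s)-1)s^{-1-\beta}ds.
$$
By \eqref{Sn} and dominated convergence,
$$
\Gamma(-\beta)\sum_{n\le N}S_n=-\int_0^\infty\Sigma_N(v)v^{-1-\beta}dv\longrightarrow\nu_\theta e^{-2\gamma}\int_0^\infty\Xi(v)\frac{dv}{v}.
$$
Now $\Xi(0)=\Gamma(-\beta)q_\beta(1)=0$, by \eqref{qint}. Integrating by parts, and differentiating \eqref{qint} at $b=\beta$, we see that the last integral equals
$$
\int_0^\infty(k(s)-1)s^{-1-\beta}\log s\,ds=-\Gamma(-\beta)\dot q(1).
$$
The lemma follows from \eqref{lam0}.
\end{proof}

\section{Proof of Theorem \ref{thmerr}}

We keep the notation of \eqref{decomp}. Assume first that $\theta(n)\le nF(n)$ and $E(2)<\infty$. Since $F$ is non-decreasing, $E(x)\ge\log F(x)/\log x$, and in particular $F(x)=x^{o(1)}$. We have
$$
\sum_{n<p\le\theta(n)}\frac1p\ll\frac{\log F(n)}{\log2n},\qquad h(n)\ll\frac{\log F(n)}{(\log2n)^{2+\delta}}.
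$$
Summing over dyadic intervals gives
\begin{equation}\label{tail}
\sum_{N<n\le x,\ n\in\mathcal B}\frac{\tau(n)h(n)}{n}\ll M(x)E(N)\qquad(N\ge2).
\end{equation}
Let $x$ be large and $X=\sqrt{x/F(x)}$. In $R(x)$, the triples with $j=1$ and $n\le X$ have $p\le\sqrt{xF(x)}$. Hence
\begin{equation}\label{Rbound}
\begin{split}
R(x)&\ll x^{3/4}+T(X)\frac{\sqrt{xF(x)}}{\log x}+\frac{x}{\log x}\sum_{X<n\le\sqrt x,\ n\in\mathcal B}\frac{\tau(n)}{n}\\
&\ll M(x)\,x(\log x)^\delta E(x).
\end{split}
\end{equation}
With \eqref{decomp} and \eqref{dom}, these bounds show that $M(x)\le O_N(1)+O(E(N)M(x))$. Taking $N$ large, we find that $M$ is bounded. Thus $\nu_\theta$ and $K$ are finite.

We now insert the asymptotic formula of Lemma \ref{lemtau} into \eqref{decomp}. Its error terms contribute
$$
\ll Kx(\log x)^{\delta-1}+\frac{x\log F(x)}{\log x}\sum_{n\le x,\ n\in\mathcal B}\frac{\tau(n)}{n\log2n}\ll x(\log x)^\delta E(x).
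$$
The main terms give $x(\log x)^\delta$ times the part of the series $\nu^*$ with $np^j\le x$. Among the omitted triples, those with $n>x^{1/5}$ contribute $\ll E(x^{1/5})\le5E(x)$ to $\nu^*$, by \eqref{tail}. The others have $np\le\sqrt x$, so $p^{j-1}>\sqrt x$, and they contribute $O(Kx^{-1/4})$. Together with \eqref{Rbound}, this proves the first assertion.

For the second, assume that $\theta(n)\ge nF(n)$ and $\nu_\theta<\infty$. For large $i$, Theorem \ref{thmall} shows that the sum of $\tau(n)/n$ over $n\in\mathcal B\cap(2^i,2^{i+1}]$ is $\gg i^\delta$. For these $n$, the prime number theorem gives $h(n)\gg i^{-2-\delta}\min(i,\log F(2^i))$. As $K<\infty$,
$$
\sum_{i\ge1}i^{-2}\min\bigl(i,\log F(2^i)\bigr)<\infty.
$$
If $\log F(2^i)\ge i$, the terms with index from $i$ to $2i$ add up to at least $1/4$. This can happen only finitely often. Hence $\sum_ii^{-2}\log F(2^i)$ converges, and $E(2)<\infty$. \qed

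\section{Proof of Theorem \ref{thmnu}}

Let $\theta(n)=\sigma(n)+1$, so that $\theta(n)\ge2n$ on $\mathcal P=\{1,2,4,6,8,12,16,\dots\}$. We apply Lemma \ref{lemseries} twice, choosing $W$ and $\kappa$ so that all $S_n$ with $n\ge4$ have the same sign. Since $\theta(1)=2$ and $\theta(2)=4$, the first two terms add up to
\begin{equation}\label{S12}
\begin{split}
S_1+S_2={}&\tfrac34\phi(4)+\tfrac23\phi(6)-\tfrac14\phi(8)-\tfrac23\phi(12)\\
&-\tfrac19\phi(18)+\tfrac16\phi(24)+\tfrac19\phi(36)-\tfrac1{36}\phi(72).
\end{split}
\end{equation}
Put
$$
\Lambda_y(w):=\sum_{p\le y}\log\Bigl(1+\frac{1-W(p)^{-w}}{p-1}\Bigr),
$$
so that $Z_n(w)=Z_n(0)\exp\Lambda_{\theta(n)}(w)$. Let $n>1$, and suppose that for some $L>0$,
\begin{equation}\label{sign}
2\Lambda_{\theta(n)}(w)-w(\kappa+\log W(n))\ge2\Ein(wL)-wL\qquad(w>0).
\end{equation}
Then $S_n\ge0$. This follows from \eqref{Sn} and \eqref{an}, because $\Gamma(-\beta)<0$ and, by \eqref{qint},
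$$
\int_0^\infty\bigl(e^{-wL+2\Ein(wL)}-1\bigr)w^{-1-\beta}dw=L^\beta\,\Gamma(-\beta)q_\beta(1)=0.
$$
In the same way, the reverse of \eqref{sign} implies $S_n\le0$.

\begin{lemma}\label{lemlower}
If $W(p)=p$ and $\kappa=-0.49$, then $S_n\ge0$ for all practical $n\ge4$.
\end{lemma}

\begin{proof}
Let $\Pi(y)=e^{-\gamma}\prod_{p\le y}p/(p-1)$. By \cite[Thm.~23]{RS} and \cite[Thm.~5.9]{Dus}, we have $\Pi(y)\ge\log y-\eta(y)$, where $\eta(y)=0$ for $y\le10^8$ and $\eta(y)=0.2/\log^2y$ for $y>10^8$. Letting $y$ increase to a prime $p$ gives $\Pi(p-1)\ge\log p-\eta(p)$.

Put $\alpha=1-p^{-w}$. For $s\ge1$ we have $p^{-w(s-1)}\le e^{-\alpha(s-1)}\le(1+\alpha(s-1))^{-1}$, so $(1-p^{-ws})/s\ge\alpha/(1+\alpha(s-1))$. Consequently
\begin{align*}
\Ein(w\Pi(p))-\Ein(w\Pi(p-1))&=\int_1^{p/(p-1)}\frac{1-e^{-ws\Pi(p-1)}}{s}\,ds\\
&\ge\log\Bigl(1+\frac{\alpha}{p-1}\Bigr)-\frac{w\eta(p)}{p-1}.
\end{align*}
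In other words, $\Lambda_y(w)-\Ein(w\Pi(y))$ increases by at most $w\eta(p)/(p-1)$ as $y$ passes $p$. Since $\Ein(s)=\gamma+\log s+o(1)$, its limit as $y\to\infty$ is $-\log(w\zeta(1+w))$.

We use the known inequality $w\zeta(1+w)\le e^{\gamma w}$, whose proof is short. If $H_m$ is the $m$th harmonic number, then the interval $[H_{m-1}-\gamma,H_m-\gamma]$ has length $1/m$ and midpoint less than $\log m$. By convexity, the integral of $e^{-wu}$ over this interval is at least $m^{-1-w}$, and it remains to sum over $m\ge1$.

As $\sum_p\eta(p)/(p-1)\le\sum_{m\ge10^8}0.2/(m\log^2m)<0.011$, we conclude that
$$
\Lambda_y(w)\ge\Ein(w\Pi(y))-(\gamma+0.011)w\qquad(y\ge2).
$$
Thus \eqref{sign} holds with $L=\Pi(\theta(n))$, because
$$
\Pi(\theta(n))-\log n\ge\log2-0.001>0.69>2(\gamma+0.011)-0.49.\qedhere
$$
\end{proof}

\begin{lemma}\label{lemupper}
If $W(2)=2$, $W(p)=p+1$ for $p>2$, and $\kappa=0.8$, then $S_n\le0$ for all practical $n\ge4$.
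\end{lemma}

\begin{proof}
Let $L(y)=\sum_{p\le y}\log W(p)/(p-1)$. By \cite[(3.23)]{RS},
$$
\sum_{p\le y}\frac{\log p}{p}<\log y-\gamma-\sum_p\frac{\log p}{p(p-1)}+\frac1{\log y}\qquad(y\ge32).
$$
Since $\sum_{p>2}1/(p(p-1))<0.274$ and $1/\log32<0.289$, it follows that $L(y)<\log y$ for $y\ge32$. For smaller primes we have the following values, to within $10^{-3}$.
{\small
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccc}
p&2&3&5&7&11&13&17&19&23&29&31\\ \hline
L(p)&.693&1.386&1.834&2.181&2.429&2.649&2.830&2.996&3.141&3.262&3.378\\
\log W(p)&.693&1.386&1.792&2.079&2.485&2.639&2.890&2.996&3.178&3.401&3.466
\end{array}
$$}%
So for every prime $p$, the midpoint of $[L(p-1),L(p)]$ is at most $\log W(p)$. The function $\psi(u)=(1-e^{-wu})/u=\int_0^we^{-su}ds$ is convex and decreasing. Therefore
$$
\log\Bigl(1+\frac{1-W(p)^{-w}}{p-1}\Bigr)\le\frac{\log W(p)}{p-1}\,\psi(\log W(p))\le\int_{L(p-1)}^{L(p)}\psi(u)\,du,
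$$
and $\Lambda_y(w)\le\Ein(wL(y))$.

The reverse of \eqref{sign} now holds with $L=L(\theta(n))$, provided that $L(\theta(n))\le0.8+\log W(n)$. For practical $n\ge16$ this follows from $32\le\theta(n)\le2W(n)$. For $n=4,6,8,12$ we have $\theta(n)=8,13,16,29$ and $W(n)=4,8,8,16$, and it follows from the table.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnu}]
We use the values $\beta=1-\delta=0.286387\ldots$ and $\lambda_0=1.118192\ldots$ from \cite[Lemma 6]{W}. The values of $\phi(m)$ in Lemmas \ref{lemlower} and \ref{lemupper} are as follows, to within $10^{-4}$.
{\small
$$
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccc}
m&4&6&8&12&18&24&36&72\\ \hline
\kappa=-0.49&0.9691&1.0785&1.1419&1.2187&1.2850&1.3274&1.3818&1.4642\\
\kappa=0.8&1.2511&1.3538&1.3538&1.4400&1.5150&1.5150&1.5818&1.6422
\end{array}
$$}%
By \eqref{S12}, $S_1+S_2>0.538$ in the first case and $S_1+S_2<0.758$ in the second. Lemmas \ref{lemseries}, \ref{lemlower} and \ref{lemupper} now give
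$$
0.6<0.538\,\lambda_0<\nu<0.758\,\lambda_0<0.85.\qedhere
$$
\end{proof}

\end{document}
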